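\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cs}{\mathcal S}
\newcommand{\cf}{\mathcal F}
\newcommand{\SL}{{\rm SL}}

\begin{document}

\title[An elementary proof for regulus strips]
{An elementary proof of the Kakeya maximal estimate for regulus strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Wu's Kakeya maximal estimate for
regulus strips, with the same sixth power of the density.
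The original proof depends on decoupling for the cone.
The present one rests on two counting arguments and uses no Fourier analysis.
\end{abstract}

\maketitle

\section{Introduction}

A Kakeya estimate asserts that thin tubes which do not cluster are almost
disjoint. While studying such estimates in $\ZR^3$, Katz and Zahl \cite{KZ}
isolated a possible obstruction, the $\SL_2$ example. In it, the $\de$-tubes
are grouped into about $\de^{-3/2}$ twisted planks called regulus strips.
Wu \cite{Wu} proved a maximal estimate for these strips. He deduced that the
$\SL_2$ example has measure $\gtrapprox1$, and obtained an $L^6$ bound for a
Nikodym maximal function in the Heisenberg group.

The Kakeya set conjecture in $\ZR^3$ has since been proved by Wang and Zahl
\cite{WZ}, and a proof of the maximal version has been announced in \cite{OA}.
Those arguments are long, and we use nothing from them. Our purpose is to show
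that Wu's estimate can be proved from scratch in a few pages.

\medskip

We begin with the definitions. Write $\ell=\ell_{(a,b,c,d)}$ for the line
$\{(a+cz,b+dz,z):z\in\ZR\}$, and put $\breve\ell=(a,b,c,d)\in\ZR^4$.

\begin{definition}[Regulus strip]
Let $\de\in(0,1)$ and $ad-bc=1$. The regulus of $\ell$ is
\[
 R(\ell)=\{(\nu(a+cz),\,\nu(b+dz),\,z):\nu,z\in\ZR\},
\]
and its {\bf regulus strip} is
$S(\ell)=N_\de(R(\ell))\cap N_{\de^{1/2}}(\ell)\cap[0,1]^3$.
In the parameter space the strip is represented by $\breve S(\ell)$, the
$\de$-neighborhood of the segment $\{(1+u)\breve\ell:|u|\le\de^{1/2}\}$.
\end{definition}

We keep the conventions of \cite{Wu}, some of which are implicit there.
The parameters are bounded, $a,d\sim1$, and each strip has dimensions
$\de\times\de^{1/2}\times1$, so that $|S|\sim\de^{3/2}$. The strips in a family
are distinct, meaning that the points $\breve\ell$ are $\gtrsim\de$-separated
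(see \cite[Theorem 2.15]{Wu}). This is necessary because the next condition
does not detect repetitions.

\begin{definition}
A family $\cs$ of regulus strips satisfies the {\bf two-dimensional ball
condition} if $W=\bigcup_{S\in\cs}\breve S$ obeys
\begin{equation}\label{ball}
 |W\cap B_r|\,\de^{-4}\le100(r/\de)^2
\end{equation}
for all balls $B_r\subset\ZR^4$ of radius $r\in[\de,1]$.
\end{definition}

The result to be proved is \cite[Theorem 1.5]{Wu}.

\begin{theorem}[Wu]\label{main}
For every $\e>0$ there is $c_\e>0$ with the following property.
Let $\cs$ be a family of regulus strips satisfying \eqref{ball}, let
$\la\in(0,1]$, and let $Y(S)\subset S$ be measurable sets with
$|Y(S)|\ge\la|S|$. Then
\begin{equation}\label{main-est}
 \Big|\bigcup_{S\in\cs}Y(S)\Big|\ge c_\e\de^\e\la^6\sum_{S\in\cs}|S|.
\end{equation}
\end{theorem}

The only earlier proof that we know is the one in \cite{Wu}. It uses the
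duality of F\"assler and Orponen \cite{FO} to turn slices of strips into wave
packets. It then applies the high-low method of \cite{GGGHMW}, and with it the
Bourgain--Demeter decoupling theorem \cite{BD}, inside an induction over a
two-parameter class of strips. For $\SL_2$ lines there is also a Fourier-free
argument of Katz, Wu and Zahl \cite{KWZ}. It gives a power $\la^{M(\e)}$ and
depends on the circular maximal estimate of Pramanik, Yang and Zahl \cite{PYZ}.

\smallskip

Our proof replaces each strip by a quadratic polynomial. We count the
quadratics that are close to a given one in value, slope and curvature, with a
separate precision for each. On a logarithmic scale these counts form a
Lipschitz function $H$. Counting cells shows that $H$ is submodular, and
counting pairs gives a lower bound for its increments. Theorem \ref{main}
follows from these two facts by calculus. The heaviest tools are the
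Arzel\`a--Ascoli theorem and the differentiability of Lipschitz functions of
one variable. Since we argue by compactness, $c_\e$ is not explicit.

Several ingredients are borrowed. The passage from $\SL_2$ lines to parabolas
appears in \cite{KWZ} and \cite{FPW}. The count of pairs is Kaufman's
\cite{Kau}. The framework of uniform sets in anisotropic boxes, with limiting
branching functions and their blow-ups, follows Cohen, Pohoata and Zakharov
\cite{CPZ}, who developed it for points and lines. Submodularity of covering
numbers is used there, and in the multislicing method of B\'enard, He and Zhang
\cite{BH,BHZ}. The step that we believe to be new is Lemma \ref{ray}, which
takes over the role of decoupling. Section \ref{explanation} describes the idea
behind it.

\medskip

{\bf Notations:} $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$, where $C$ does
not depend on $\de$, and $X\lessapprox Y$ allows a loss $C_\e\de^{-\e}$ for
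every $\e>0$. We put $x_+=\max\{x,0\}$. A \emph{quadratic} is a real polynomial
$f$ of degree at most two, and $\|f\|$ is the largest modulus of its
coefficients. The standard basis of $\ZR^4$ is $e_1,\dots,e_4$, and $|\cdot|_1$
is the $\ell^1$ norm. For $P,Q\in\ZR^4$, the relation $Q\le P$ is understood
coordinatewise.

\bigskip

\section{Proof of Theorem \ref{main}}

Throughout, $\rho=\de^{1/2}$ and
\[
 \psi(s)=(2-s)+(1-s)_+,\qquad 0\le s\le2.
\]
To the line $\ell=\ell_{(a,b,c,d)}$ we attach the quadratic
$f_\ell(t)=(ct^2+2t-b)/(2d)$.

\begin{lemma}[Strips and quadratics]\label{parabola}
Every $p\in S(\ell)$ satisfies
\begin{equation}\label{jet}
 |p_1-f_\ell'(p_2)|\lesssim\rho,\qquad
 \big|\tfrac12(p_1p_2+p_3)-f_\ell(p_2)\big|\lesssim\rho^2.
\end{equation}
If $\cs$ satisfies \eqref{ball}, then the corresponding quadratics are distinct
and have norm $O(1)$. For $s\in[0,2]$, any ball of radius $O(\rho^s)$ contains
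$O(\rho^{-\psi(s)})$ of them.
\end{lemma}

\begin{proof}
Take $q=(\nu(a+cz),\nu(b+dz),z)\in R(\ell)$ with $|p-q|\lesssim\rho^2$. The
linear form $dx_1-cx_2$ equals $\nu$ at $q$ and equals $1$ on $\ell$, so
$|\nu-1|\lesssim\rho$. Now \eqref{jet} follows from the identities
\[
 q_1-f_\ell'(q_2)=\frac{\nu-1}{d},\qquad
 \tfrac12(q_1q_2+q_3)-f_\ell(q_2)=\frac{(b+dz)(\nu-1)^2}{2d}.
\]

Since $d\sim1$ and $a=(1+bc)/d$, the map $\breve\ell\mapsto f_\ell$ is
bi-Lipschitz. It therefore suffices to count the points $\breve\ell$ in a ball
$B_r$ with $r=\rho^s$, and we may assume that $\de$ is small. If
$x\in\breve S(\ell)$, then $\breve\ell=(x_1x_4-x_2x_3)^{-1/2}x+O(\de)$. By
separation, the sets $\breve S(\ell)$ have bounded overlap. Each
$\breve\ell\in B_r$ satisfies
$|\breve S(\ell)\cap B_{2r}|\gtrsim\de^3\min\{r,\rho\}$, while
$|W\cap B_{2r}|\lesssim r^2\de^2$ by \eqref{ball}. So the number of these
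points is $\lesssim r^2/(\de\min\{r,\rho\})=\rho^{-\psi(s)}$.
\end{proof}

\medskip

By \eqref{jet}, if two strips meet at $p$, then at $t=p_2$ their quadratics
have values within $O(\rho^2)$ and slopes within $O(\rho)$. We will consider
other precisions as well. Let
\[
 \Om=\{P=(u,v,w,\tau)\in\ZR^4:\ 0\le\tau\le1,\ \ u-v\le\tau,\ \ v-w\le\tau\}.
\]
For $P\in\Om$ and a quadratic $y$, consider the bounds
\begin{equation}\label{close}
 |y(t)|\le C\rho^u,\qquad |y'(t)|\le C\rho^v,\qquad |y''|\le C\rho^w.
\end{equation}
By Taylor's formula and the definition of $\Om$, \emph{the bounds \eqref{close}
remain true, with a larger constant, when $t$ moves by $O(\rho^\tau)$.} We call
this property stability.

Let $J$ be a finite set of pairs $(f,t)$, with $f$ a quadratic and $t\in[0,1]$.
For $z=(f,t)\in J$ define
\begin{align*}
 T_C(z,\tau)&=\{t':(f,t')\in J,\ |t'-t|\le C\rho^\tau\},\\
 B_C(z,P)&=\{(g,t')\in J:|t'-t|\le C\rho^\tau,\
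   \text{and $y=g-f$ obeys \eqref{close} at $t$}\},\\
 M_C(z,P)&=\{g:(g,t')\in B_C(z,P)\text{ for some }t'\}.
\end{align*}
Our goal is to bound $\#M_C(z,(2,1,0,1))$. The next definition lists all that
we need to know about these counts.

\begin{definition}\label{profile}
A {\bf profile} is a pair of functions $H:\Om\to\ZR$ and $A:[0,1]\to\ZR$ with
the following properties.
\begin{enumerate}
\item[(P1)] $H$ and $A$ are nondecreasing, and for $Q\le P$ in $\Om$,
\[
 H(P)-H(Q)+A(P_4)-A(Q_4)\le|P-Q|_1 .
\]
\item[(P2)] Let $Q\le P$ in $\Om$, with $Q_j=P_j$ for some $j\le3$. If $r\ge0$
and $Q+re_j\in\Om$, then
\[
 H(Q+re_j)-H(Q)\ge H(P+re_j)-H(P).
\]
\item[(P3)] Let $P=(u,v,w,\tau)\in\Om$ and $0\le h\le1-\tau$. Then
\[
 H(P+h(e_i+e_4))\ge\min_{0\le r\le h}
 \Big\{H(P+rE)+A\Big(\tau+\frac{h-r}{k}\Big)-A(\tau)\Big\}
\]
in each of the cases
\[
\begin{array}{lllll}
 \text{\rm(a)}& u-v=\tau\ge v-w+h,& i=1,& k=1,& E=e_1+e_2;\\
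 \text{\rm(b)}& v-w=\tau,& i=2,& k=1,& E=e_2+e_3;\\
 \text{\rm(c)}& u-v=v-w=\tau,& i=1,& k=2,& E=e_1+e_2+e_3.
\end{array}
\]
\end{enumerate}
\end{definition}

The set $\Om$ is convex and closed under coordinatewise maxima, and all the
points appearing above belong to it. In particular, (P1) implies that $H$ and
$A$ are $1$-Lipschitz.

\begin{lemma}[Counting]\label{counting}
Let $\rho\to0$ along a sequence. For each $\rho$, let $I$ be a nonempty set of
at most $\rho^{-O(1)}$ pairs $(f,t)$. Along a subsequence, there are sets
$J\subset I$ with $\#J\ge\rho^{o(1)}\#I$ and a profile $(H,A)$ such that
\begin{equation}\label{counts}
 \#T_C(z,\tau)=\rho^{A(\tau)+o(1)},\qquad \#M_C(z,P)=\rho^{H(P)+o(1)}
\end{equation}
uniformly in $z\in J$, for each fixed $C\ge3$, rational $\tau\in[0,1]$ and
rational $P\in\Om$.
\end{lemma}

\begin{proof}
Write $t_\tau=\rho^\tau\lfloor\rho^{-\tau}t\rfloor$. For rational $\tau$,
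partition $I$ according to $(f,t_\tau)$. For rational $P\in\Om$, partition $I$
into \emph{$P$-cells} according to
\[
 \big(t_\tau,\ \lfloor\rho^{-u}f(t_\tau)\rfloor,\
 \lfloor\rho^{-v}f'(t_\tau)\rfloor,\ \lfloor\rho^{-w}f''\rfloor\big).
\]
Enumerate these partitions. Put $L=1+\log_2\#I$, and let $N\to\infty$ so slowly
that $NL^N=\rho^{-o(1)}$. By dyadic pigeonholing, there are numbers
$n_1,\dots,n_N$ and a subset of $I$ of size at least $L^{-N}\#I$ which, for
each $j\le N$, meets only cells of the $j$-th partition with size in
$[n_j,2n_j)$. From this subset, repeatedly delete any cell of the $j$-th
partition, $j\le N$, that has fewer than $n_j/(2NL^N)$ remaining elements. At
most $\#I/n_j$ cells of the $j$-th partition are involved, so we delete at most
$L^{-N}\#I/2$ elements in all. Let $J$ be what remains.

From now on, cells are nonempty intersections with $J$. The cells of any fixed
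partition have the same size up to a factor $\rho^{o(1)}$. After passing to a
diagonal subsequence, we can write these sizes as $\rho^{A(\tau)+o(1)}$ for the
first kind of partition and $\rho^{G(P)+o(1)}$ for the second. The estimate for
$T_C$ follows. By stability, $B_C(z,P)$ contains the $P$-cell of $z$ and meets
$O(1)$ $P$-cells, so it has size $\rho^{G(P)+o(1)}$. Each $g\in M_C(z,P)$
occurs at most $\rho^{A(\tau)+o(1)}$ times in $B_C(z,P)$, and at least
$\rho^{A(\tau)+o(1)}$ times in $B_{C+3}(z,P)$. This proves \eqref{counts} with
$H(P)=G(P)-A(\tau)$.

It is enough to check (P1)--(P3) for rational data. Indeed, (P1) then extends
$H$ and $A$ continuously, and the data in each condition range over a rational
polyhedron.

\smallskip

\emph{Proof of \textup{(P1)}.} Monotonicity is clear from \eqref{counts}. By
stability, $B_3(z,Q)$ meets $O(\rho^{-|P-Q|_1})$ $P$-cells. Hence
$G(P)-G(Q)\le|P-Q|_1$.

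\smallskip

\emph{Proof of \textup{(P2)}.} Put $Q'=Q+re_j$ and $P'=P+re_j$, so that $P'$ is
the coordinatewise maximum of $P$ and $Q'$. Fix the $Q$-cell of some $z\in J$.
All $P$-cells meeting it lie in $B_{O(1)}(z,Q)$, so there are at most
$\rho^{G(Q)-G(P)+o(1)}$ of them. Likewise, it meets at most
$\rho^{G(Q)-G(Q')+o(1)}$ $Q'$-cells. If a $P$-cell and a $Q'$-cell share a
point $z'$, then their intersection lies in $B_3(z',P')$. Therefore
\[
 \rho^{G(Q)}\le\rho^{G(Q)-G(P)}\,\rho^{G(Q)-G(Q')}\,\rho^{G(P')+o(1)},
\]
that is, $G(Q')-G(Q)\ge G(P')-G(P)$. Since $j\le3$, the same holds for $H$.

\smallskip

\emph{Proof of \textup{(P3)}.} Put $P^+=P+h(e_i+e_4)$ and fix
$z_0=(f,t_0)\in J$. We count the pairs $(t,g)$ with
\[
 t\in T_3(z_0,\tau),\qquad g\in M_3((f,t),P^+).
\]
By \eqref{counts}, there are $\rho^{A(\tau)+H(P^+)+o(1)}$ of them. For such a
pair, stability gives $g\in M_{O(1)}(z_0,P)$. Let $y=g-f$, and define a
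polynomial $q$ of degree at most $k$ by
\[
 q(x)=\begin{cases}
 \rho^{-u}y(t_0)+\rho^{-v}y'(t_0)x&\text{in case (a)},\\
 \rho^{-v}y'(t_0)+\rho^{-w}y''x&\text{in case (b)},\\
 \rho^{-u}y(t_0)+\rho^{-v}y'(t_0)x+\frac12\rho^{-w}y''x^2&\text{in case (c)}.
 \end{cases}
\]
It depends only on $g$, and $\|q\|\lesssim1$. At the point
$x=\rho^{-\tau}(t-t_0)\in[-3,3]$, its value is $\rho^{-u}y(t)+O(\rho^h)$,
$\rho^{-v}y'(t)$ or $\rho^{-u}y(t)$, respectively. In all cases
$|q(x)|\lesssim\rho^h$.

Fix an integer $n$. Assign to $g$ the largest $r\in\{0,h/n,\dots,h\}$ with
$\|q\|\le\rho^r$, or $r=0$ if there is none. Then
$g\in M_{O(1)}(z_0,P+rE)$, so each $r$ is assigned to at most
$\rho^{H(P+rE)+o(1)}$ quadratics.

By Lagrange interpolation, the set $\{|x|\le3:|q(x)|\lesssim\rho^h\}$ is
covered by $k$ intervals of length $O((\rho^h/\|q\|)^{1/k})$. If $r<h$, then
$\|q\|>\rho^{r+h/n}$, so this set is covered by $O(\rho^{-h/n})$ intervals of
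length $\rho^{(h-r)/k}$. For $r=h$ the last assertion is trivial. By
\eqref{counts}, each $g$ is thus paired with at most
$\rho^{A(\tau+(h-r)/k)-h/n+o(1)}$ values of $t$. Summing over $g$ and $r$ gives
(P3) with an error $h/n$. Now let $n\to\infty$.
\end{proof}

\medskip

We next study profiles in their own right. Call a profile {\bf $\ka$-linear},
where $\ka\in[0,1]$, if $A$ is affine with slope $1-\ka$. For such a profile,
(P1) gives
\begin{equation}\label{tau}
 H(P)\ge H(P+re_4)-\ka r\qquad(r\ge0,\ \ P,\,P+re_4\in\Om).
\end{equation}

\begin{definition}
Let $(H,A)$ be $\ka$-linear and $j\in\{2,3\}$. A point $P\in\Om$ is
{\bf $j$-heavy} if there is $c>\ka$ such that, for all small $r>0$, we have
$P+re_j\in\Om$ and $H(P+re_j)\ge H(P)+cr$.
\end{definition}

By (P2), heaviness is inherited by the points $Q\le P$ with $Q_j=P_j$, provided
that $Q+re_j\in\Om$ for small $r\ge0$. The first lemma says that heaviness in
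one coordinate forces nearly maximal growth in the preceding one.

\begin{lemma}\label{slide}
Let $(H,A)$ be $\ka$-linear and $i\in\{1,2\}$. Suppose that $P$ is
$(i+1)$-heavy and $P_i-P_{i+1}=P_4$. If $a\ge0$ and $P-a(e_i+e_4)\in\Om$, then
\[
 H(P)\ge H(P-a(e_i+e_4))+(1-\ka)a.
\]
\end{lemma}

\begin{proof}
Put $P^b=P-b(e_i+e_4)$ and $\gamma(b)=H(P^b)+(1-\ka)b$. Let $b$ be the largest
point at which $\gamma$ attains its minimum on $[0,a]$. It suffices to show
that $b=a$.

Suppose not, and take a small $h\in(0,(a-b)/2]$. Since $P^a\in\Om$, we may
apply (P3) at $P^{b+h}$, in case (a) if $i=1$ and in case (b) if $i=2$. Then we
use \eqref{tau}, and finally (P2) with the heaviness of $P$. For some
$r\in[0,h]$, this gives
\begin{align*}
 H(P^b)&\ge H(P^{b+h}+re_i+re_{i+1})+(1-\ka)(h-r)\\
 &\ge H(P^{b+h-r}+re_{i+1})-\ka r+(1-\ka)(h-r)\\
 &\ge H(P^{b+h-r})+(c-\ka)r+(1-\ka)(h-r).
\end{align*}
Thus $\gamma(b)\ge\gamma(b+h-r)+(c-\ka)r$. Minimality forces $r=0$. But then
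$b+h$ is a larger minimum point, a contradiction.
\end{proof}

The second lemma uses both cases of the first at once.

\begin{lemma}\label{ray}
Let $(H,A)$ be $\ka$-linear with $\ka<1/3$. If $(w+2m,w+m,w,m)\in\Om$ is
$3$-heavy, then
\[
 H(w+2m,w+m,w,m)\ge H(w,w,w,0)+(3-5\ka)m.
\]
\end{lemma}

\begin{proof}
After a translation in the direction $(1,1,1,0)$, we may assume $w=0$. Put
$\phi(x)=H(2x,x,0,x)$. For $0\le x\le y\le m$ the point $(2x,y,0,y)$ is
$3$-heavy, so Lemma \ref{slide} with $i=2$ gives
\begin{equation}\label{v-gain}
 H(2x,y,0,y)\ge\phi(x)+(1-\ka)(y-x).
\end{equation}

Fix $a>0$ and let
\[
 \Delta(x)=H(2x,x,a,x)-H(2x,x,0,x).
\]
This Lipschitz function takes values in $[0,a]$ by (P1), and it is
nonincreasing by (P2). So outside a set of measure at most $a/(1-3\ka)$, every
$x\in(0,m)$ is a point of differentiability of $\phi$ and $\Delta$ with
$\Delta'(x)>-(1-3\ka)$. Fix such an $x$, and let $P=(2x,x,a,x)$.

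For small $r>0$ we have $P+re_2\in\Om$. Using \eqref{tau}, (P2) and
\eqref{v-gain} in turn, we get
\begin{align*}
 H(P+re_2)&\ge H(2x,x+r,a,x+r)-\ka r\\
 &\ge H(2x,x+r,0,x+r)+\Delta(x+r)-\ka r\\
 &\ge H(P)+\Delta(x+r)-\Delta(x)+(1-2\ka)r.
\end{align*}
Since $\Delta'(x)+1-2\ka>\ka$, the point $P$ is $2$-heavy. For
$0<2b\le\min\{a,x\}$, Lemma \ref{slide} with $i=1$ and \eqref{tau} now yield
\[
 H(P)\ge H(2x-2b,x,a,x-2b)+2(1-\ka)b\ge H(2x-2b,x,a,x)+2(1-2\ka)b.
\]
By (P2), this increment in the first coordinate does not decrease when the
third coordinate is lowered from $a$ to $0$. Together with \eqref{v-gain}, this
gives
\[
 \phi(x)\ge H(2x-2b,x,0,x)+2(1-2\ka)b\ge\phi(x-b)+(3-5\ka)b.
\]
Hence $\phi'(x)\ge3-5\ka$. As $\phi$ is Lipschitz and nondecreasing,
\[
 \phi(m)-\phi(0)\ge(3-5\ka)\Big(m-\frac a{1-3\ka}\Big).
\]
Let $a\to0$.
\end{proof}

\medskip

The following proposition is Theorem \ref{main} in the language of profiles.

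\begin{proposition}\label{key}
Every profile satisfies
\begin{equation}\label{key-est}
 H(2,1,0,1)\ge\min_{0\le s\le2}\{H(s,s,s,0)+\psi(s)\}-5\big(1-A(1)+A(0)\big).
\end{equation}
\end{proposition}

\begin{proof}
We first treat $\ka$-linear profiles, for which the last term is $-5\ka$.

\smallskip

\emph{Suppose that $\ka\ge1/3$.} Apply (P1), and then (P3)(c) with
$P=(1,1,1,0)$ and $h=1$. For some $s\in[1,2]$ we obtain
\[
 H(2,1,0,1)\ge H(2,1,1,1)-1\ge H(s,s,s,0)+\tfrac{1-\ka}2(2-s)-1.
\]
Here $\psi(s)=2-s\le1$, so the right side is at least
$H(s,s,s,0)+\psi(s)-(3+\ka)/2$. This suffices, because $(3+\ka)/2\le5\ka$.

\smallskip

\emph{Suppose that $\ka<1/3$.} Fix $c>\ka$, and choose $(v,w)$ to minimize
\[
 H(2,v,w,1)-c(v+w)\qquad\text{over}\qquad 1\le v\le2,\quad v-1\le w\le v.
\]
Put $\al=2-v$ and $\be=v-w$, both in $[0,1]$, and let
$P=(2,v,w,\max\{\al,\be\})$. Comparison with the pair $(1,0)$ and monotonicity
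give
\begin{equation}\label{first-move}
 H(2,1,0,1)\ge H(P)-c(3-2\al-\be).
\end{equation}
If $\be>0$, then $w$ can be increased within the constraints, so $P$ is
$3$-heavy by minimality and (P2). If $\al>\be$, then $v$ can be increased, so
$P$ is $2$-heavy. Set
\[
 m=\min\Big\{\be,\frac{\al+\be}2\Big\},\qquad a=\al+2\be-3m,\qquad
 Q=(w+2m,w+m,w,m).
\]
Then $Q=P-a(e_1+e_4)$ if $\al>\be$, and $Q=P-a(e_2+e_4)$ if $\al\le\be$.
Moreover, $Q$ is $3$-heavy unless $m=0$. Lemmas \ref{slide} and \ref{ray},
whose conclusions are trivial when $a=0$ and $m=0$ respectively, give
\[
 H(P)\ge H(Q)+(1-\ka)a\ge H(w,w,w,0)+(a+3m)-\ka(a+5m).
\]
Since $v\ge\max\{1,w\}$, we have $a+3m=(2-w)+(v-w)\ge\psi(w)$. Also,
\[
 (a+5m)+(3-2\al-\be)=3-\al+\be+2m\le3+2\be\le5.
\]
With \eqref{first-move}, we get $H(2,1,0,1)\ge H(w,w,w,0)+\psi(w)-5c$. Letting
$c\downarrow\ka$ completes the linear case.

\smallskip

\emph{Now let $(H,A)$ be arbitrary.} Put $\Psi(u,v,w,\tau)=(2-u)+(1-v)_+$ and
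\[
 F(\tau)=\min_{0\le w\le2-2\tau}(H+\Psi)(w+2\tau,w+\tau,w,\tau).
\]
Then $F$ is Lipschitz, $F(1)=H(2,1,0,1)$, and $F(0)$ is the minimum in
\eqref{key-est}. So it suffices to prove
\begin{equation}\label{derivative}
 F'(\tau)\ge-5(1-A'(\tau))
\end{equation}
at every $\tau\in(0,1)$ where both derivatives exist.

For small $\eta>0$, write a point attaining $F(\tau+\eta)$ as
$Q_\eta+\eta(2,1,0,1)$. Then $Q_\eta$ has the form $(w+2\tau,w+\tau,w,\tau)$.
The map $P\mapsto Q_\eta+\eta P$ sends $\Om$ into itself and respects the
conditions of Definition \ref{profile}. Hence
\[
 H_\eta(P)=\frac{H(Q_\eta+\eta P)-H(Q_\eta)}\eta,\qquad
 A_\eta(x)=\frac{A(\tau+\eta x)-A(\tau)}\eta
\]
form a profile. For each $s\in[0,2]$, the point $Q_\eta+\eta(s,s,s,0)$ is
admissible in the definition of $F(\tau)$, and
\[
 \Psi(Q_\eta+\eta(s,s,s,0))\le\Psi(Q_\eta+\eta(2,1,0,1))+\eta\psi(s).
\]
It follows that
\[
 \frac{F(\tau+\eta)-F(\tau)}\eta\ge
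 H_\eta(2,1,0,1)-\min_{0\le s\le2}\{H_\eta(s,s,s,0)+\psi(s)\}.
\]
By the Arzel\`a--Ascoli theorem, $(H_\eta,A_\eta)$ converges locally uniformly
along a sequence $\eta\to0$. The limit is a profile, and it is $\ka$-linear
with $\ka=1-A'(\tau)$. The linear case now gives \eqref{derivative}.
\end{proof}

\medskip

It remains to return to the strips.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails for some $\e>0$. Take a sequence of families for
which \eqref{main-est} fails with constants $c_\e\to0$. For each family let
$\cf=\{f_\ell:S(\ell)\in\cs\}$. Lemma \ref{parabola} gives
$\sum_{S\in\cs}|S|\sim\rho^3\#\cf\lesssim1$, while a single shading has measure
$\gtrsim\la\rho^3$. So $\rho^3/\la^5\to0$. In particular $\rho\to0$, and
eventually $\la\ge\rho$.

For $f=f_\ell\in\cf$ and $t\in\rho\ZZ\cap[0,1]$, let
\[
 Y(f,t)=\{p\in Y(S(\ell)):t\le p_2<t+\rho\}.
\]
By \eqref{jet} and Fubini's theorem, each of these pieces has measure
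$O(\rho^4)$. Their measures add up to $\gtrsim\la\rho^3\#\cf$, and those of
measure below $\rho^6$ contribute only $O(\rho^5\#\cf)$. By dyadic
pigeonholing, there are $\theta\lesssim1$ and a set $I$ of pairs $(f,t)$ such
that $|Y(f,t)|\sim\theta\rho^4$ on $I$ and
\begin{equation}\label{density}
 \theta\mu\ge\rho^{o(1)}\la,\qquad\text{where }\mu=\rho\,\#I/\#\cf.
\end{equation}

Let $J$ and $(H,A)$ be given by Lemma \ref{counting}. By \eqref{counts} and
Lemma \ref{parabola}, we have $H(s,s,s,0)\ge-\psi(s)$ for rational $s\in[0,2]$,
and hence for all $s\in[0,2]$. We have $A(1)=0$ because the values of $t$ are
$\rho$-separated. Also $\#J\le\rho^{A(0)+o(1)}\#\cf$, so
$\mu\le\rho^{1+A(0)+o(1)}$. Proposition \ref{key} therefore gives, for each
fixed $C\ge3$ and uniformly in $z\in J$,
\begin{equation}\label{multiplicity}
 \#M_C(z,(2,1,0,1))\le\rho^{-5(1+A(0))+o(1)}\le\rho^{o(1)}\mu^{-5}.
\end{equation}

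If two pieces $Y(f,t)$ and $Y(g,t')$ indexed by $J$ intersect, then $t=t'$. By
\eqref{jet} and stability, we also have $g\in M_{O(1)}((f,t),(2,1,0,1))$. Thus
\eqref{multiplicity} bounds the overlap of these pieces. Using \eqref{density}
and $\theta\lesssim1$, we conclude that
\[
 \Big|\bigcup_{S\in\cs}Y(S)\Big|\ge\rho^{o(1)}\mu^5\,\theta\rho^4\,\#J
 \ge\rho^{o(1)}\theta\mu^6\rho^3\#\cf
 \ge\rho^{o(1)}\la^6\sum_{S\in\cs}|S|.
\]
This contradicts the choice of the families.
\end{proof}

\bigskip

\section{An explanation for Lemma \ref{ray}}\label{explanation}

This section is informal and is not needed for the proof. Take $\ka=0$, so that
$H$ does not depend on $\tau$, and pretend that $H$ is smooth. Cases (a) and
(b) of (P3) are then two copies of the planar projection theorem:
\begin{align*}
 \partial_vH>0\ &\Longrightarrow\ \partial_uH=1\qquad\text{where }u-v>v-w,\\
 \partial_wH>0\ &\Longrightarrow\ \partial_vH=1\qquad\text{where }u-v<v-w.
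\end{align*}
If both held at the same point, then $\partial_wH>0$ would force $H$ to have
slope $3$ in the direction $(2,1,0)$. This is the conclusion of Lemma
\ref{ray}. However, the two regions are disjoint, and the point $(2,1,0)$ lies
on their common boundary, where a Lipschitz function may have a crease.

The difficulty is real. The functions
\[
 H(u,v,w,\tau)=\max\Big\{v,\frac{u+w}2\Big\},\qquad A(\tau)=\tau
\]
satisfy (P1) and (P3). Yet the left side of \eqref{key-est} equals $1$ and the
right side equals $2$.

Submodularity excludes such a crease. The proof of Lemma \ref{ray} uses two
parallel segments, at the levels $w=0$ and $w=a$. The second implication is
available along the lower segment, and the first along the upper one. The
difference $\Delta$ between the values of $H$ on the two segments is at most
$a$, and (P2) makes it monotone. So its total variation is also at most $a$,
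and derivatives can be carried from one segment to the other at almost no cost.

For $\ka>0$, the lemma loses $\ka$ in each of its three units of growth, and
$2\ka$ more in restoring $\tau$. This accounts for the fifth power in
\eqref{multiplicity}. The sixth power in Theorem \ref{main} comes from the
measure of the shadings themselves.

\bigskip

\end{document}
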